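\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar D}
\newcommand{\nb}{\bar\nabla}
\newcommand{\mb}{\bar\mu}
\newcommand{\qb}{\bar Q}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\pb}{\bar\psi}
\newcommand{\rr}{{\cal R}}
\newcommand{\cl}{{\cal L}}
\newcommand{\ff}{{\cal F}}
\newcommand{\ww}{{\bf W}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\bf\LARGE Non-Chiral $N=2$ Covariant Operators\\[2mm]
and\\[3mm]
$N=4$ Super $W$-Algebras}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a superconformally covariant matrix representation, of minimal size $4n$, for the $N=2$ super Bol operators of order $n$ which are not of sandwich type and for all their lower order perturbations. This settles a problem left open by Gieres and Gourmelen. We equip these operators with a Poisson bracket in $N=2$ superspace and identify the resulting algebra with the classical $W$-algebra of $psl(2n|2n)$ for the Jordan type $(n+1,n-1\,|\,n,n)$. For every $n$, this algebra is shown to contain the small $N=4$ superconformal algebra.
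\end{abstract}

\section{Introduction}

Let us recall that a conformally covariant differential equation of order $n$ on a Riemann surface can be traded for a first order system of size $n$ \cite{ds,dfiz}. The simplest case reads
\[
\Big(\pa^2+\frac12R\Big)f=0
\quad\Longleftrightarrow\quad
\left[\pa-\begin{pmatrix}0&-R/2\\1&0\end{pmatrix}\right]
\begin{pmatrix}\pa f\\ f\end{pmatrix}=0\ ,
\]
where $R$ is a projective connection. The matrix form exhibits the underlying Lie algebra $sl(n)$ and leads to the $W_n$-algebra.

The $N=2$ theory was developed by Gieres and Gourmelen \cite{gg}. They found a super Bol operator of order $n$ for each superconformal weight $(p,q)$ with $p+q=-n$, e.g.
\begin{equation}\label{one}
\cl_1=q\,D\db-p\,\db D-pq\,\rr\ .
\end{equation}
For $pq=0$, these operators come from `sandwich operators' relating chiral and anti-chiral fields. For the sandwich operators, they obtained a matrix representation based on $sl(n+1|n)$, and from it the $N=2$ super $W$-algebras. For $pq\neq0$, which includes the operators acting on neutral fields, no covariant matrix representation was found: see the concluding section of \cite{gg}.

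Since then, the super Bol operators have been extended to pseudodifferential symbols \cite{gou} and classified for arbitrary complex weights \cite{bls}. The constructions of $N=2$ super $W_n$-algebras by Lax operators and flat connections \cite{pop,dm,dg} rely on chirality preserving operators. The quantum theory of these algebras is by now highly developed \cite{cklss}. Delduc and Gallot \cite{dg} also considered the algebra of all $N=2$ pseudodifferential operators. They set it aside because it contains too many fields and because its integral part is only a Lie subalgebra. We will see that a Lie subalgebra is sufficient, and that the additional fields include the currents of two further supersymmetries.

The present paper deals with the general operator
\begin{equation}\label{intro}
L=q\,(D\db)^n-p\,(\db D)^n+\hbox{lower order terms}
\qquad(p+q=-n,\ pq\neq0)\ .
\end{equation}
In section 3, we derive its covariant matrix representation (theorem \ref{t1}). In section 4, we give a closed formula for a Poisson bracket on these operators, taken up to conjugation by functions. In section 5, the matrix representation is used to identify the resulting algebra $\ww_n$ with a Drinfeld-Sokolov reduction of $psl(2n|2n)$ (theorem \ref{t2}). In section 6, we prove that $\ww_n$ contains the {\em small $N=4$ superconformal algebra} \cite{ade} with its usual linear commutation relations (theorem \ref{t3}). Thus, the non-sandwich operators give rise to a series of $N=4$ super $W$-algebras, with $16n-8$ generators.

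The first member of the series is the $N=4$ algebra itself. Its $N=2$ superfield form \cite{dik} and its derivation from $psl(2|2)$ (see \cite{kw}) are well known. A global $N=4$ supersymmetry of the $N=2$ KP flows was found in \cite{dgs}. Extensions of the small $N=4$ algebra have been studied with infinitely many higher spin fields \cite{agk} and at special central charges \cite{bmr}. To our knowledge, the $N=4$ symmetry of $\ww_n$ for $n\geq2$ and the Lax description of these algebras are new. All $W$-algebras constructed here are classical.

\section{Geometric framework}

\subsection{Notation and basic relations}

We follow \cite{gg} and use local coordinates $(z,\theta,\bar\theta)$ on an $N=2$ super Riemann surface. The complex conjugate coordinates play no role. We have
\[
D=\pa_\theta+\tfrac12\bar\theta\pa\ ,\qquad
\db=\pa_{\bar\theta}+\tfrac12\theta\pa\ ,\qquad
D^2=0=\db^2\ ,\qquad\{D,\db\}=\pa\ .
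\]
A vertical bar denotes evaluation at $\theta=\bar\theta=0$. Fields take values in a Grassmann algebra. Tensor products are graded, so that odd matrices anticommute with $D$, $\db$ and with odd superfields.

Under a superconformal change of coordinates,
\[
D'=\ee^wD\ ,\qquad\db'=\ee^{\bar w}\db\qquad\hbox{with}\quad Dw=0=\db\bar w\ ,
\]
and a field $C\in\ff_{p,q}$ of weight $(p,q)$ transforms as $C'=\ee^{pw+q\bar w}C$.

\subsection{Connections and super Bol operators}

An {\em affine connection} is a pair of odd superfields with $DB=0=\db\bar B$ and
\begin{equation}\label{aff}
B'=\ee^w(B+D\bar w)\ ,\qquad\bar B'=\ee^{\bar w}(\bar B+\db w)\ .
\end{equation}
It defines nilpotent covariant derivatives, which act on $\ff_{p,q}$ as $\nabla=D-qB$ and $\nb=\db-p\bar B$. They raise the weight by $(1,0)$ and $(0,1)$, respectively. Affine connections need not exist globally, whereas {\em projective connections} do. Every projective connection is locally of the form \cite{gg}
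\begin{equation}\label{miura}
\rr=D\bar B-\db B-B\bar B\ .
\end{equation}
The {\em super Bol operator} is
\[
\cl_n=q(\nabla\nb)^n-p(\nb\nabla)^n\ :\ \ff_{p,q}\longrightarrow\ff_{p+n,q+n}\ .
\]
Throughout the paper, $n\geq1$, $p+q=-n$ and $pq\neq0$. Global statements refer to weights for which $\ff_{p,q}$ is defined. Local ones hold for all complex $p,q$ of this kind.

\subsection{Normalized operators}

We assign the {\em order} $1/2$ to $D,\db$ and the order $0$ to superfields. The symbol $O(m)$ stands for an operator of order at most $m$. Every differential operator is a unique combination of alternating words in $D,\db$ with superfield coefficients. There is one word of length $0$ and there are two of each positive length.

We call an even differential operator {\em normalized} if it has the form
\begin{equation}\label{norm}
L=L_\circ+(\psi\db+\pb D)\pa^{n-1}+O(n-1)\ ,\qquad
L_\circ=q(D\db)^n-p(\db D)^n\ .
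\end{equation}
The normalized covariant operators $\ff_{p,q}\to\ff_{p+n,q+n}$ are the sums of $\cl_n$ and an arbitrary covariant operator of order at most $n-\frac12$.

Since $pq\ne0$, left multiplication of $L_\circ$ by the words of length $k\geq1$ yields non-zero multiples of the two words of length $2n+k$. By induction on the order, we obtain a {\em division rule}: modulo operators $P'L$ with $P'$ differential, every differential operator is a unique combination of $(D\db)^n$ and the $4n-1$ words of length less than $2n$.

\section{Matrix representation of covariant operators}

We use the $(2n|2n)$-dimensional representation $V$ of $sl(2|1)$ described in appendix A. Its basis is graded by a {\em level} running from $0$ to $2n$:
\[
e_0\ \ (\hbox{level }0)\ ,\qquad
a_m,b_m\ \ (\hbox{level }2m+1)\ ,\qquad
x_m,y_m\ \ (\hbox{level }2m)\ ,\qquad
e_*\ \ (\hbox{level }2n)\ .
\]
The odd generators $\mu_\pm,\mb_\pm$ change the level by $\pm1$. As in \cite{gg}, we pass from a factorized form to one which only involves $\rr$. Lower order terms will then be included by a different device.

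\subsection{Factorized form}

Choose a local affine connection and set
\[
Q^{fac}=D-BH-\mu_-\ ,\qquad\qb^{fac}=\db-\bar B\bar H-\mb_-\ .
\]
Both operators square to zero. To $C\in\ff_{p,q}$ we associate the vector
\begin{align*}
J^{fac}C={}&e_0\,C+\sum_{m=0}^{n-1}(-1)^m\big[a_m\nabla(\nb\nabla)^mC+b_m\nb(\nabla\nb)^mC\big]\\
&+\sum_{m=1}^{n-1}(-1)^m\big[x_m(\nb\nabla)^mC+y_m(\nabla\nb)^mC\big]
+\frac{(-1)^n}{p}\,e_*(\nabla\nb)^nC\ .
\end{align*}
The eigenvalues of $(\bar H,H)$ on each basis vector are the weights of the accompanying field. Hence $D-BH$ and $\db-\bar B\bar H$ act as $\nabla$ and $\nb$. By (\ref{low}), all terms of $Q^{fac}J^{fac}C$ cancel in pairs. The same is true of $\qb^{fac}J^{fac}C$ below the two highest levels, where we are left with
\[
\frac{(-1)^n}{p}\Big[-a_{n-1}\cl_nC+\frac1q\,e_*\nb\cl_nC\Big]\ .
\]
Thus,
\begin{equation}\label{fac}
Q^{fac}J^{fac}C=0\ ,\qquad
\qb^{fac}J^{fac}C=\kappa\,\qb^{fac}(e_*\cl_nC)\ ,\qquad
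\kappa\equiv\frac{(-1)^n}{pq}\ .
\end{equation}

\subsection{Super Bol operators}

Let $\nu=B\mu_++\bar B\mb_+$ and $\lambda=\frac12(D\bar B+\db B)$. We define
\[
N=\exp(\lambda E_{++}-\nu)\ ,\qquad Q=NQ^{fac}N^{-1}\ ,\qquad
\qb=N\qb^{fac}N^{-1}\ ,\qquad J=NJ^{fac}\ .
\]
The relations of appendix A give
\[
[\nu,D]=-(D\bar B)\mb_+\ ,\quad[\nu,\mu_-]=BH\ ,\quad
[\nu,H]=-\bar B\mb_+\ ,\quad[\nu,\mb_+]=-BE_{++}\ ,
\]
whence
\[
\ee^{-\nu}Q^{fac}\ee^{\nu}=D-\mu_-+\big(D\bar B-\tfrac12B\bar B\big)\mb_++\tfrac12B(D\bar B)E_{++}\ .
\]
Conjugation by $\exp(\lambda E_{++})$ adds $-\lambda\mb_+-(D\lambda)E_{++}$. The calculation for $\qb$ is obtained by exchanging barred and unbarred quantities. With (\ref{miura}), we arrive at
\begin{equation}\label{QR}
\begin{aligned}
Q&=D-\mu_-+\tfrac12\big[\rr\mb_++(D\rr)E_{++}\big]\ ,\\
\qb&=\db-\mb_--\tfrac12\big[\rr\mu_++(\db\rr)E_{++}\big]\ .
\end{aligned}
\end{equation}
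Up to sign conventions, these are the expressions found in \cite{gg} for sandwich operators, but taken in another representation. Since $Ne_*=e_*$, equation (\ref{fac}) becomes
\begin{equation}\label{QJ}
QJC=0\ ,\qquad\qb JC=\kappa\,\qb(e_*\cl_nC)\ ,
\end{equation}
where
\begin{equation}\label{top}
\qb(e_*h)=e_*\db h-q\,a_{n-1}h\qquad\hbox{for any superfield }h\ .
\end{equation}

We will need the following {\em uniqueness property}: if $f$ has no $e_0$-component, if $Qf=0$ and if $\qb f$ only has components along $a_{n-1}$ and $e_*$, then $f=0$. Indeed, let $f^{(k)}$ be the non-zero part of $f$ of lowest level. For $k<2n$, it is annihilated by both $\mu_-$ and $\mb_-$, which have no common kernel at positive level. For $k=2n$, it is annihilated by $\mu_-$, which contradicts $\mu_-e_*=p\,b_{n-1}\neq0$. In particular, $J$ only depends on $\rr$ and not on the choice of $B,\bar B$.

Under a superconformal transformation, $J^{fac}C$ is multiplied by $\Delta=\exp(w\bar H+\bar wH)$. Moreover, $(Q^{fac})'=\ee^w\Delta Q^{fac}\Delta^{-1}$, and similarly for $\qb^{fac}$. Therefore
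\begin{equation}\label{cov}
J'C'=G\,JC\ ,\qquad Q'=\ee^wGQG^{-1}\ ,\qquad\qb'=\ee^{\bar w}G\qb G^{-1}
\end{equation}
with $G=N'\Delta N^{-1}$. To evaluate $G$, put $\gamma=D\bar w$ and $\bar\gamma=\db w$. From (\ref{aff}),
\[
\ee^{-w-\bar w}\lambda'=\lambda+\tfrac12(\gamma\bar B+\bar\gamma B)+\tfrac12\pa(w+\bar w)\ .
\]
The second term is cancelled by the Baker-Campbell-Hausdorff correction, because $[\gamma\mu_++\bar\gamma\mb_+,\nu]=(\gamma\bar B+\bar\gamma B)E_{++}$. Thus,
\begin{equation}\label{G}
G=\ee^{w\bar H+\bar wH}\exp\Big[\tfrac12\pa(w+\bar w)E_{++}-(D\bar w)\mu_+-(\db w)\mb_+\Big]\ .
\end{equation}
These transition matrices only depend on the super Riemann surface.

\subsection{General operators}

Let $L$ be a normalized covariant operator and let $\rr$ be any projective connection. The components of $J$ below the top level form a basis of the differential operators of order at most $n-\frac12$. Hence there is a unique row vector of superfields $\ell$ with
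\begin{equation}\label{ell}
\ell(JC)=\kappa\,(L-\cl_n)C\ ,\qquad\ell(e_*)=0\ .
\end{equation}
The matrix $U=1+e_*\ell$ has the inverse $1-e_*\ell$. We leave $Q$ unchanged and conjugate $\qb$ alone:
\begin{equation}\label{QL}
\qb_L=U^{-1}\qb\,U\ .
\end{equation}

\begin{theorem}\label{t1}
The $4n\times4n$ matrix operators $Q$ and $\qb_L$ square to zero, and $C\mapsto JC$ is a bijection between the solutions of $LC=0$ and those of
\begin{equation}\label{sys}
Qf=0=\qb_Lf\ .
\end{equation}
The system is covariant: $Q'=\ee^wGQG^{-1}$ and $\qb_L'=\ee^{\bar w}G\qb_LG^{-1}$, with $G$ given by (\ref{G}). It determines $L$, and no system of smaller size represents $L$.
\end{theorem}

Nilpotency is manifest. From (\ref{QJ}) and (\ref{ell}), we have for every $C$
\begin{equation}\label{key}
QJC=0\ ,\qquad\qb_LJC=\kappa\,U^{-1}\qb(e_*LC)\ .
\end{equation}
By (\ref{top}), the last expression vanishes if and only if $LC=0$. Conversely, let $f$ solve (\ref{sys}) and let $C$ be its $e_0$-component. The uniqueness property applies to $f-JC$, so that $f=JC$.

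Next, $Ge_*=\ee^{(p+n)w+(q+n)\bar w}e_*$, and the same factor governs the transformation of $(L-\cl_n)C$. Together with (\ref{cov}), this gives $U'=GUG^{-1}$ and hence the covariance of $\qb_L$.

Finally, the operator
\begin{equation}\label{Az}
\pa-A_z\equiv\{Q,\qb_L\}
\end{equation}
commutes with $Q$ and $\qb_L$. We thus have a flat connection, and local solutions of (\ref{sys}) are freely determined by their value at one point. So $LC=0$ has $4n$ independent local solutions, which excludes a smaller system. If two normalized operators have the same solutions, the difference of their row vectors $\ell$ annihilates all of $V$, so the operators coincide. This completes the proof.

\subsection{Comments}

For $L=\cl_1$, the components of $f$ along $e_0,a_0,b_0,e_*$ are
\[
C\ ,\qquad DC\ ,\qquad\db C\ ,\qquad-\frac1pD\db C+\frac12\rr C\ .
\]
The $a_0$-component of $\qb f$ is $p^{-1}\cl_1C$, in agreement with (\ref{one}).

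The condition $pq\neq0$ cannot be dropped. For $pq=0$, the operator $\cl_n$ annihilates all chiral or all anti-chiral fields. Its kernel is then infinite-dimensional, and one has to restrict its domain as in \cite{gg}.

\section{Poisson brackets in $N=2$ superspace}

From now on, we use one coordinate system in which all fields are periodic in $z$, and we write
\[
\int\varphi\equiv\oint dz\,\big([D,\db]\varphi\big)\big|\ .
\]
In the formulae of section 3, we choose $B=\bar B=\rr=0$, so that $\cl_n=L_\circ$.

\subsection{Gauge transformations and generators}

The conjugation $L\to\ee^{-g}L\,\ee^g$ by an even superfield merely rescales the solutions of $LC=0$. We regard it as a {\em gauge transformation}. It shifts $\psi$ by $-nDg$ and $\pb$ by $n\db g$. Hence the derivatives
\[
D_u=D+u\ ,\quad\db_u=\db+\bar u\qquad\hbox{with}\quad u=-\psi/n\ ,\quad\bar u=\pb/n
\]
are gauge covariant. By comparing the terms of order $n-\frac12$, we see that
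\begin{equation}\label{Wsigma}
L=q(D_u\db_u)^n-p(\db_uD_u)^n+\sum_\sigma W_\sigma\,\sigma(D_u,\db_u)\ ,
\end{equation}
where $\sigma$ runs over the $4n-3$ alternating words of length at most $2n-2$. The superfields $W_\sigma$ are gauge invariant. A word of length $k$ gives a superfield of spin $n-k/2$.

At a given point, the components $u|$, $\bar u|$, $\db u|$, $D\bar u|$ and all their $z$-derivatives can be shifted independently by gauge transformations. The other components of $u,\bar u$ are those of the invariant superfields of spin 1
\[
\Phi=D\psi\ ,\qquad\bar\Phi=\db\pb\qquad(D\Phi=0=\db\bar\Phi)\ .
\]
Thus, {\em the algebra $\ww_n$ of gauge invariant differential polynomials is freely generated by the component fields of $\Phi$, $\bar\Phi$ and the $W_\sigma$}. For $n\geq2$, the numbers of generators are
\begin{equation}\label{count}
\begin{array}{c|ccccc}
\hbox{spin}&1&\frac32,2,\dots,n-\frac12&n&n+\frac12&n+1\\[1mm]\hline
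\hbox{number}&4&8\hbox{ each}&7&4&1
\end{array}
\end{equation}
For $n=1$, there are $3,4,1$ generators of spins $1,\frac32,2$. The total is always $16n-8$. By an {\em observable}, we mean an even functional obtained by integrating elements of $\ww_n$ against test functions of $z$.

\subsection{The bracket}

We use the trace and the splitting $P=P_++P_-$ of pseudodifferential operators described in appendix B. The gradient $X_F$ of an observable is defined by $\delta F=\Tr(X_F\,\delta L)$ for all variations of normalized operators. We set
\begin{equation}\label{pb}
\delta_FL=L(X_FL)_+-(LX_F)_+L\ ,\qquad
\{F,F'\}=\Tr(X_{F'}\,\delta_FL)\ .
\end{equation}
This is the familiar expression of Adler, Gelfand and Dickey \cite{adl,sts}. We have to check that it makes sense in the present setting.

First, the differential operator $\delta_FL$ equals $(LX_F)_-L-L(X_FL)_-$. By (\ref{minus}), it has order at most $n$, with the leading term $\res[L,X_F]\;\omega L_\circ$. Gauge invariance of $F$ means that
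\[
0=\Tr(X_F[L,g])=-\int g\,\res[L,X_F]\qquad\hbox{for all }g\ .
\]
Hence $\delta_FL=O(n-\frac12)$, and the normalization of $L$ is preserved.

Second, $X_F$ is defined up to a differential operator and a term $Z=O(-n)$. The former drops out of $\delta_FL$. For the latter, $(ZL)_+$ and $(LZ)_+$ are one and the same function, so that $\delta_FL$ changes by a gauge transformation. The bracket is therefore well defined.

Third, the bracket is antisymmetric by (\ref{iso}). It is gauge invariant, because conjugation by $\ee^g$ preserves the trace and the splitting. Hence it closes on $\ww_n$. The Jacobi identity will follow from the next section.

\section{$W$-algebras from the matrix representation}

\subsection{Drinfeld-Sokolov reduction}

Let $\fg=sl(V)=sl(2n|2n)$ be graded by the eigenvalues of $\frac12\ad(H+\bar H)$. We recall the definition of the classical $W$-algebra associated with $E_{--}$ \cite{ds,fortw,frs}. One considers fields
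\[
A(z)\in E_{--}+\fg_{\geq0}
\]
and their gauge transformations $\delta A=[\pa-A,\Xi]$ with $\Xi(z)\in\fg_{\geq1}$. A unique finite transformation of this kind, which is a differential polynomial in $A$, brings $A$ to the {\em highest weight gauge} $E_{--}+\ker\ad E_{++}$. We also admit multiples of the unit matrix as parameters $\Xi$, which amounts to passing to $psl(2n|2n)$. The invariant differential polynomials form an algebra $\ww_n^{DS}$. It is freely generated by the components of $A$ in the highest weight gauge, taken modulo the unit matrix. A component of degree $d$ has spin $d+1$.

For an invariant functional $F$, let $\Lambda_F(z)\in\fg$ satisfy
\begin{equation}\label{grad}
\delta F=\oint dz\,\str(\Lambda_F\,\delta A)\quad\hbox{for all }\delta A\in\fg_{\geq0}\ ,
\qquad[\pa-A,\Lambda_F]\in\fg_{\geq0}\ .
\end{equation}
Since $\ad E_{--}$ is injective on $\fg_{1/2}$, these conditions fix $\Lambda_F$ up to a gauge parameter. The Poisson bracket is
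\begin{equation}\label{dsb}
\{F,F'\}_{DS}=\oint dz\,\str\big(\Lambda_{F'}[\pa-A,\Lambda_F]\big)\ .
\end{equation}
In the highest weight gauge, it is the Dirac bracket induced by the current algebra.

By (\ref{sl2}), $E_{--}$ has Jordan type $(n+1,n-1\,|\,n,n)$. The Clebsch-Gordan rule applied to $V\otimes V^*$ gives the spins of the generators. After removing two singlets for the supertrace and the unit matrix, we find exactly the numbers (\ref{count}), and $3,4,1$ for $n=1$.

\subsection{Projection to component fields}

By a gauge transformation of $L$, we can reach the {\em Wess-Zumino gauge} $\psi|=0=\pb|$. For such an operator, we set $A(L)=A_z|$, with $A_z$ defined by (\ref{Az}).

We have $Q=D-\mu_-$ and $\qb_L=\db-\bar A$ with $\bar A=U^{-1}\mb_-U-e_*(\db\ell)$. Since $\str\bar A=0$, the matrix $A_z=D\bar A-\{\mu_-,\bar A\}$ is supertraceless. Its entries of degree $d$ are differential polynomials of spin $d+1$ in the coefficients of $L$. The part of degree $-1$ is thus constant and equal to $E_{--}$. The part of degree $-\frac12$ is linear in $\psi,\pb$. Consequently,
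\[
A(L)\in E_{--}+\fg_{\geq0}\ .
\]
The Wess-Zumino gauge is preserved by the parameters with $Dg|=0=\db g|$. For these, $J\ee^{-g}=MJ$, where $M|$ is a scalar times an element of $\exp\fg_{\geq1}$. They therefore act on $A(L)$ by gauge transformations of section 5.1. Substitution of $A(L)$ for $A$ thus defines a homomorphism of differential algebras which preserves spins,
\[
\rho\ :\ \ww_n^{DS}\longrightarrow\ww_n\ .
\]

\begin{theorem}\label{t2}
The map $\rho$ is an isomorphism, and it carries (\ref{dsb}) into (\ref{pb}). Hence (\ref{pb}) is a Poisson bracket, and $\ww_n$ is the classical $W$-algebra of $psl(2n|2n)$ for the Jordan type $(n+1,n-1\,|\,n,n)$. Up to isomorphism, it does not depend on $p-q$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{A trace formula}

From (\ref{key}), we have $(\pa-A_z)J=SL$, where $S$ is the column of differential operators defined by
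\[
Sh=\kappa\,Q\big[\qb(e_*h)+q\,e_*\,\ell(a_{n-1})\,h\big]\ .
\]
The only field occurring in $S$ is $\ell(a_{n-1})$, which is a constant multiple of $\pb$.

We now identify a superfield with its four component fields, so that $N=2$ operators become $4\times4$ matrices of operators in $\pa$. We evaluate $J$ and $S$ at $\theta=\bar\theta=0$ without changing their names. They become $4n\times4$ matrices of ordinary differential operators with
\begin{equation}\label{JS}
(\pa-A)J=SL\ .
\end{equation}
For a variation $\delta L$ within the Wess-Zumino gauge, $\delta\pb|=0$, and so
\begin{equation}\label{dS}
(\delta S)h={\rm const}\cdot e_*\,(D\delta\pb)|\;h|\ .
\end{equation}

By the division rule, any matrix $P$ of differential operators with four columns can be written uniquely as $P=\pi(P)J+P'L$, where $\pi(P)$ is a matrix of functions and $P'$ is differential. We claim that, for a $4\times4$ differential operator $P$,
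\begin{equation}\label{trf}
\Tr(PL^{-1})=\oint dz\,\str\pi(SP)\ .
\end{equation}
Indeed, $JL^{-1}=(\pa-A)^{-1}S$ by (\ref{JS}), and differential operators have zero trace. Thus, the left-hand side equals $\Tr\big(S\pi(P)(\pa-A)^{-1}\big)$. Write $S\pi(P)=Z+Z'(\pa-A)$, with $Z$ a matrix of functions and $Z'$ differential. The trace is then $\oint\str Z$. Multiplying the last decomposition by $J$ on the right and using (\ref{JS}), we find $Z=\pi(SP)$, which proves (\ref{trf}).

Let $F$ be an observable of $\ww_n$ and let $L$ be in the Wess-Zumino gauge. We put
\[
Y=(X_FL)_++g\ ,\qquad\delta_YL=\delta_FL+[L,g]\ ,\qquad\Lambda=-\pi(JY)\ .
\]
Here $g$ is linear in $\theta,\bar\theta$ and chosen so that $\delta_YL$ preserves the Wess-Zumino gauge. Note that $\delta_YL$ equals $LY$ modulo left multiples of $L$. The variation of (\ref{JS}) reads
\begin{equation}\label{var}
S\,\delta L=-\delta A\,J-\delta S\,L\ .
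\end{equation}
For $\delta L=\delta_YL$, it gives
\begin{equation}\label{flow}
\delta_YA=-\pi(SLY)=-\pi\big((\pa-A)JY\big)=[\pa-A,\Lambda]\ .
\end{equation}
In particular, $[\pa-A,\Lambda]\in\fg_{\geq0}$ and $\pa\str\Lambda=0$. As $\str\Lambda$ is a linear differential expression in the arbitrary test functions contained in $F$, it follows that $\str\Lambda=0$.

Now let $\delta L$ be any variation within the Wess-Zumino gauge. Since $X_F-YL^{-1}=O(-n)$, we have $\delta F=\Tr(\delta L\,YL^{-1})$. By (\ref{trf}) and (\ref{var}),
\[
\delta F=\oint dz\,\str\big[\delta A\,\Lambda-\pi(\delta S\,\delta_YL)\big]\ .
\]
By (\ref{dS}), the matrix $\pi(\delta S\,\delta_YL)$ has only one non-zero row, that of $e_*$. The diagonal entry of this row vanishes because $\delta_YL=O(n-\frac12)$. Thus,
\begin{equation}\label{pair}
\delta F=\oint dz\,\str(\Lambda\,\delta A)\ .
\end{equation}
Finally, the right-hand side of (\ref{pair}) vanishes on the {\em trivial variations}
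\begin{equation}\label{triv}
\delta A=[\pa-A,\Xi]+s(z)\,{\bf 1}\qquad(\Xi\in\fg_{\geq1})\ .
\end{equation}
This follows by partial integration from $[\pa-A,\Lambda]\in\fg_{\geq0}$ and $\str\Lambda=0$.

\subsection{Identification of the two algebras}

Both algebras are freely generated, with the same number of generators of each spin. To show that $\rho$ is bijective, it suffices to show that its linear part on the generators, taken modulo derivatives, is invertible. Otherwise, there would be a non-zero constant variation of the generators of $\ww_n$ at $L_\circ$ which leaves all generators of $\ww_n^{DS}$ unchanged to first order. We may realize it by some $\delta L$ in the Wess-Zumino gauge. The corresponding $\delta A$ is then of the form (\ref{triv}). By (\ref{pair}), $\delta F=0$ for every observable of $\ww_n$, which is a contradiction. Hence $\rho$ is an isomorphism.

It follows that, at any $A=A(L)$, every $\delta A\in\fg_{\geq0}$ is the sum of a variation induced by some $\delta L$ and a trivial variation. Regarding $F$ as a functional of $A$ by means of $\rho$, we see that (\ref{pair}) holds for both kinds of variations. So $\Lambda$ satisfies the conditions (\ref{grad}). By (\ref{flow}),
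\[
\{F,F'\}=\delta_YF'=\oint dz\,\str\big(\Lambda_{F'}[\pa-A,\Lambda_F]\big)=\{F,F'\}_{DS}\ .
\]
The algebra $\ww_n^{DS}$ only depends on the Jordan type of $E_{--}$. This completes the proof of theorem \ref{t2}.

We note that the zero curvature condition $[\bar\pa-\Lambda_F,\pa-A]=0$ is equivalent to $\bar\pa L=\delta_FL$, up to gauge transformations. Equation (\ref{pb}) thus gives the {\em Ward identities} of $\ww_n$ in closed form for all $n$.

\section{$N=4$ superconformal symmetry}

\subsection{Vector fields}

Let $\fs$ be the span of the vector fields
\[
Y_v=v\pa+(Dv)\db+(\db v)D\ ,\qquad Y_\epsilon=\epsilon D\ ,\qquad Y_{\eb}=\eb\db\ ,
\]
where $v$ is even and $\epsilon,\eb$ are odd with $D\epsilon=0=\db\eb$. The $Y_v$ generate the $N=2$ superconformal transformations:
\begin{equation}\label{cont}
[Y_v,D]=-(D\db v)D\ ,\qquad[Y_v,\db]=-(\db Dv)\db\ .
\end{equation}
The non-vanishing commutators are
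\begin{equation}\label{n4}
\begin{aligned}
{}[Y_v,Y_{v'}]&=Y_{v''}\ ,& v''&=v\pa v'-v'\pa v+(Dv)(\db v')+(\db v)(Dv')\ ,\\
[Y_v,Y_\epsilon]&=Y_{\epsilon_v}\ ,&\epsilon_v&=Y_v\epsilon-(D\db v)\epsilon\ ,\\
[Y_v,Y_{\eb}]&=Y_{\eb_v}\ ,&\eb_v&=Y_v\eb-(\db Dv)\eb\ ,\\
[Y_\epsilon,Y_{\eb}]&=Y_{v}\ ,& v&=\eb\epsilon\ .
\end{aligned}
\end{equation}
This is the centreless small $N=4$ superconformal algebra, written in $N=2$ superfields \cite{dik} and realized by divergence-free vector fields \cite{kvl}. Each of $\epsilon,\eb$ contains one additional supersymmetry and one charged $sl(2)$ transformation.

The essential fact is that, for every normalized $L$ and every $Y\in\fs$,
\begin{equation}\label{hat}
\hat Y\equiv LYL^{-1}=\tilde Y+\hbox{function}+O(-\tfrac12)\qquad\hbox{with}\quad\tilde Y\in\fs\ .
\end{equation}
For $Y=Y_v$, equation (\ref{cont}) implies $[Y,L]=-n(\pa v)L+O(n-\frac12)$. Hence $\hat Y=Y+n(\pa v)+O(-\frac12)$. For $Y=Y_\epsilon$, the operator product $D\epsilon D$ vanishes, and so
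\begin{equation}\label{eps}
L_\circ Y=q\,\pa^n\epsilon D\ ,\qquad YL_\circ=-p\,\epsilon\,\pa^nD\ .
\end{equation}
Adding the contribution of the terms of order $n-\frac12$ in $L$, we get
\[
LY+\frac qp\,YL=\frac1p\,\psi\epsilon\,L+O(n-\tfrac12)\ .
\]
Hence $\hat Y=-(q/p)Y+\psi\epsilon/p+O(-\frac12)$. The case of $Y_{\eb}$ follows by exchanging barred and unbarred quantities.

Equation (\ref{hat}) shows that $\res\hat Y=0$ and $\hat Y_-=O(-\frac12)$. Moreover, both $Y$ and $\hat Y$ have the form $v\pa+O(\frac12)$, and $v\pa$ commutes with all leading terms. Therefore
\begin{equation}\label{comm}
[Y,P]=O(0)\ ,\quad[\hat Y,P]=O(0)\qquad\hbox{for}\quad P=O(-\tfrac12)\ .
\end{equation}

\subsection{Currents}

We write $L=L_\circ(1+K)$ with $K=O(-\frac12)$ and define
\begin{equation}\label{HY}
{\cal H}_Y=\Tr\Big[Y\Big(K-\frac12K^2\Big)\Big]\qquad(Y\in\fs)\ .
\end{equation}
This is the truncated expansion of $\Tr\big(Y\log(L_\circ^{-1}L)\big)$. The use of logarithms of operators in the bosonic theory goes back at least to \cite{kz}.

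\begin{theorem}\label{t3}
The functionals ${\cal H}_Y$ are observables and satisfy
\begin{equation}\label{alg}
\{{\cal H}_Y,{\cal H}_Z\}={\cal H}_{[Y,Z]}+\Omega(Y,Z)\ ,
\end{equation}
where the only non-vanishing central terms are
\begin{equation}\label{cen}
\Omega(Y_v,Y_{v'})=\frac n2\int v\,\pa[D,\db]v'\ ,\qquad
\Omega(Y_\epsilon,Y_{\eb})=-\Omega(Y_{\eb},Y_\epsilon)=\frac n2\int\eb\,\pa\epsilon\ .
\end{equation}
Thus, $\ww_n$ contains the small $N=4$ superconformal algebra, with a central charge equal to $n$ times that of $\ww_1$.
\end{theorem}

We repeatedly use the fact that operators of order at most $-\frac12$ have zero trace. Since $L^{-1}\delta L=\delta K-K\delta K+O(-\frac32)$, we have
\[
\delta{\cal H}_Y-\Tr(YL^{-1}\delta L)=\tfrac12\Tr\big(Y[K,\delta K]\big)
=\tfrac12\Tr\big([Y,K]\,\delta K\big)=0
\]
by (\ref{comm}). So $YL^{-1}$ is a gradient of ${\cal H}_Y$. Under a gauge transformation,
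\[
\delta{\cal H}_Y=\Tr\big(YL^{-1}[L,g]\big)=-\int g\,\res\hat Y=0\ .
\]
Hence ${\cal H}_Y$ is an observable. By (\ref{pb}), it generates
\begin{equation}\label{act}
\delta L=LY-\hat Y_+L=\hat Y_-L\ ,
\end{equation}
i.e. it moves the solutions of $LC=0$ along the vector field $-Y$. It follows that
\[
\{{\cal H}_Y,{\cal H}_Z\}=\Tr(\hat Z\,\hat Y_-)=\Tr(\hat Z_+\hat Y_-)\ .
\]
We now vary $L$. With $k=\delta L\,L^{-1}=O(-\frac12)$, we have $\delta\hat Y=[k,\hat Y]$, and (\ref{iso}) gives
\begin{align*}
\delta\Tr(\hat Z_+\hat Y_-)&=\Tr\big([k,\hat Z]\,\hat Y_-+\hat Z_+[k,\hat Y]\big)\\
&=\Tr\Big(k\big([\hat Y,\hat Z]+[\hat Z,\hat Y_-]-[\hat Y,\hat Z_-]\big)\Big)\ .
\end{align*}
The last two commutators are $O(0)$ by (\ref{comm}) and do not contribute. The first one gives $\Tr([Y,Z]L^{-1}\delta L)=\delta{\cal H}_{[Y,Z]}$. Thus, the difference $\{{\cal H}_Y,{\cal H}_Z\}-{\cal H}_{[Y,Z]}$ does not depend on $L$, which proves (\ref{alg}).

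\subsection{Central terms}

By inserting $L_\circ^{-1}=(q^{-1}D\db-p^{-1}\db D)\pa^{-n-1}$ into (\ref{HY}), we obtain
\begin{equation}\label{expl}
{\cal H}_{Y_\epsilon}=\frac1{2p}\int\epsilon\,\psi\ ,\qquad
{\cal H}_{Y_{\eb}}=\frac1{2q}\int\eb\,\pb\ ,\qquad
{\cal H}_{Y_v}=\frac n2\int v\,\rr_L
\end{equation}
with
\begin{equation}\label{RL}
\rr_L=\frac1n\Big[\frac1q\,W_{(D\db)^{n-1}}+\frac1p\,W_{(\db D)^{n-1}}\Big]\ .
\end{equation}
For $n=1$, both terms refer to the empty word. To derive (\ref{RL}), note that the density $\rr_L$ is gauge invariant, neutral and of spin 1. It is thus a combination of the two superfields displayed, whose coefficients can be read off for $\psi=\pb=0$. Since $\epsilon$ and $\eb$ are (anti-)chiral, the first two functionals only depend on $\Phi$ and $\bar\Phi$. The $N=4$ currents are therefore $\rr_L,\Phi,\bar\Phi$, and they form part of a free set of generators of $\ww_n$.

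As ${\cal H}_Y(L_\circ)=0$, the central term $\Omega(Y,Z)$ is the variation of ${\cal H}_Z$ under (\ref{act}) at $L=L_\circ$. For $Y=Y_\epsilon$, equation (\ref{eps}) gives $\delta L=q\,[\pa^n,\epsilon]D$. Hence $\delta\psi=0$ and $\delta\pb=nq\,\pa\epsilon$. This yields $\Omega(Y_\epsilon,Y_{\epsilon'})=0$ and the second formula (\ref{cen}). For $Y=Y_v$, the variation $\delta\psi$ is a multiple of $D\pa v$ for reasons of spin and charge, so that $\Omega(Y_v,Y_\epsilon)=0$. The barred cases are analogous.

Finally, let $v'=\eb\epsilon$. The Jacobi identity and (\ref{n4}) imply
\begin{align*}
\Omega(Y_v,Y_{v'})&=\frac n2\int\big(\eb\,\pa\epsilon_v+\eb_v\,\pa\epsilon\big)\\
&=\frac n2\int\big[(D\pa v)(\db v')-(D\db\pa v)\,v'\big]
=\frac n2\int v\,\pa[D,\db]v'\ .
\end{align*}
The products $\eb\epsilon$ span all superfields, so this completes the proof of theorem \ref{t3}.

\subsection{Examples}

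By partial integration, the $N=2$ part of (\ref{alg}) reads
\[
\{{\cal H}_{Y_v},\rr_L\}=-\big[\pa[D,\db]+\rr_L\pa-(D\rr_L)\db-(\db\rr_L)D+(\pa\rr_L)\big]v\ .
\]
The operator in brackets is the symmetric super Bol operator of order 2, as in the superconformal Ward identity of \cite{gg}. Thus, $\rr_L$ transforms like a projective connection. For the operator (\ref{one}), equation (\ref{RL}) gives $\rr_L=\rr$.

For $n=1$, the fields $\rr_L,\Phi,\bar\Phi$ exhaust the generators, and $\ww_1$ is the small $N=4$ algebra. For $n=2$, they are supplemented by four unconstrained $N=2$ superfields of spins $1,\frac32,\frac32,2$. This gives an algebra with 24 generators of spins up to 3. In general, the generators outside of the $N=4$ algebra are $4(n-1)$ unconstrained superfields, of spins
\[
h\ ,\quad h+\tfrac12\ ,\quad h+\tfrac12\ ,\quad h+1\qquad(h=1,\dots,n-1)\ .
\]
This is the spin content of $n-1$ long $N=4$ multiplets.

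\section{Concluding remarks}

Together with the results of \cite{gg}, theorem \ref{t1} provides a matrix representation for both the sandwich and the non-sandwich operators. The two classes lead to different series of algebras: the former to $sl(n+1|n)$ with $N=2$ symmetry, the latter to $psl(2n|2n)$ with $N=4$ symmetry.

The enhancement was suggested by an observation of Beisert \cite{bei}: the $4n$-dimensional typical representations of $sl(2|1)$ are restrictions of short representations of centrally extended $psl(2|2)$. Our proofs do not use this fact. They rest on equation (\ref{hat}), which says that the class of equations $LC=0$ is stable under the whole algebra $\fs$ and not only under superconformal transformations.

Two questions are left open. We have not constructed a basis of $N=4$ primary fields for $\ww_n$. Nor have we shown that the $N=4$ subalgebra survives in the quantum Drinfeld-Sokolov reduction \cite{kw} for $n\geq2$. If it does, it would be natural to compare these algebras with truncations of the $N=4$ $W_\infty$-algebra of \cite{agk}.

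\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A: The $4n$-dimensional representation of $sl(2|1)$}

We realize the typical representations of $sl(2|1)$ \cite{snr} in a basis adapted to alternating words. Start from vectors $x_m,y_m$ of level $2m$ and $a_m,b_m$ of level $2m+1$, for all $m\geq0$, with $x_0=y_0=e_0$. The parity of a vector is that of its level. The diagonal operators $(\bar H,H)$ have the eigenvalues
\[
(p+m,q+m)\ \hbox{on }x_m,y_m\ ,\quad
(p+m+1,q+m)\ \hbox{on }a_m\ ,\quad
(p+m,q+m+1)\ \hbox{on }b_m\ .
\]
The odd generators act by
\begin{equation}\label{low}
\mu_-a_m=x_m\ ,\qquad\mu_-y_{m+1}=b_m\ ,\qquad
\mb_-b_m=y_m\ ,\qquad\mb_-x_{m+1}=a_m
\end{equation}
and
\begin{align*}
\mu_+x_m&=(q+m)a_m\ ,&\mu_+y_m&=q\,a_m\ ,&\mu_+b_m&=(q+m+1)y_{m+1}-q\,x_{m+1}\ ,\\
\mb_+y_m&=(p+m)b_m\ ,&\mb_+x_m&=p\,b_m\ ,&\mb_+a_m&=(p+m+1)x_{m+1}-p\,y_{m+1}\ ,
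\end{align*}
all other images being zero. On each basis vector, one checks that the four odd generators square to zero and that
\begin{gather*}
\{\mu_+,\mu_-\}=H\ ,\qquad\{\mb_+,\mb_-\}=\bar H\ ,\qquad\{\mu_\pm,\mb_\mp\}=0\ ,\\
[H,\mb_\pm]=\pm\mb_\pm\ ,\qquad[\bar H,\mu_\pm]=\pm\mu_\pm\ ,\qquad
[H,\mu_\pm]=0=[\bar H,\mb_\pm]\ .
\end{gather*}
With $E_{\pm\pm}=-\{\mu_\pm,\mb_\pm\}$, it follows that $E_{++}$ commutes with $\mu_+,\mb_+$ and that
\[
[E_{++},\mu_-]=\mb_+\ ,\qquad[E_{++},\mb_-]=\mu_+\ ,\qquad
[E_{++},E_{--}]=-(H+\bar H)\ .
\]

For $p+q=-n$, the vector $e_*=q\,x_n+p\,y_n$ satisfies
\[
\mu_+b_{n-1}=\mb_+a_{n-1}=-e_*\ ,\quad\mu_+e_*=\mb_+e_*=0\ ,\quad
\mu_-e_*=p\,b_{n-1}\ ,\quad\mb_-e_*=q\,a_{n-1}\ .
\]
Hence $e_*$ and the vectors of level less than $2n$ span an invariant subspace $V$ of dimension $(2n|2n)$. Its levels have the multiplicities $1,2,\dots,2,1$. With respect to the $sl(2)$ spanned by $E_{\pm\pm}$ and $H+\bar H$, it therefore decomposes as
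\begin{equation}\label{sl2}
V_{even}=\Big[\frac n2\Big]\oplus\Big[\frac n2-1\Big]\ ,\qquad
V_{odd}=\Big[\frac{n-1}2\Big]\oplus\Big[\frac{n-1}2\Big]\ ,
\end{equation}
where $[j]$ is the representation of dimension $2j+1$.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B: Some relations for pseudodifferential operators}

We consider the even operators
\[
P=\sum_{k\leq k_0}\big(r_k+\alpha_kD+\bar\alpha_k\db+s_k[D,\db]\big)\pa^k\ .
\]
The operator $\omega=[D,\db]\pa^{-1}$ has order zero and satisfies
\[
\omega^2=1\ ,\qquad D\db=\tfrac12(1+\omega)\pa\ ,\qquad\db D=\tfrac12(1-\omega)\pa\ .
\]
Leading terms multiply as if their coefficients were constant. Those of integer order $m$ have the form $(r+s\omega)\pa^m$ and commute with each other. A normalized operator has an invertible leading term and is thus invertible.

The {\em residue} \cite{lm} and the {\em trace} are
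\[
\res P=s_{-1}\ ,\qquad\Tr P=\int\res P\ .
\]
The residue vanishes on differential operators and on operators of order at most $-\frac12$. Let us view $P$ as a $4\times4$ matrix acting on component fields. On functions of $\theta,\bar\theta$, an operator only has a non-zero supertrace if it contains $\pa_\theta\pa_{\bar\theta}$, and
\[
\str\big(2s\,\pa_\theta\pa_{\bar\theta}\big)=\big([D,\db]s\big)\big|\ .
\]
Hence $\Tr P$ is the integrated supertrace of the matrix coefficient of $\pa^{-1}$, i.e. Adler's trace \cite{adl}. In particular, it is cyclic. In section 5.3, we use this trace for matrices of other sizes as well.

Let $P_+$ be the sum of the terms with $k\geq0$. Then
\begin{equation}\label{minus}
P_-\equiv P-P_+=(\res P)\,\omega+O(-\tfrac12)\ .
\end{equation}
The product of two such operators is a function plus $O(-\frac12)$. It follows that
\begin{equation}\label{iso}
\Tr(P_+P'_+)=0=\Tr(P_-P'_-)\ ,\qquad[P_-,P'_-]=O(-\tfrac12)\ .
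\end{equation}
The two summands are thus isotropic Lie subalgebras. Both are stable under conjugation by $\ee^g$.

Finally, the trace pairs the leading terms of orders $m$ and $-m$ in a non-degenerate way. By induction on the order, every local linear functional on the differential operators of order at most $n-\frac12$ has the form $\Tr(X\,\cdot\,)$. The operator $X$ is unique up to a differential operator and a term $O(-n)$.

\end{document}
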